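\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Matching subspaces in a field extension: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset L$ be a skew field extension, with $K$ central in $L$. Eliahou and Lecouvey showed that $L$ has the linear matching property exactly when no finite-dimensional field lies strictly between $K$ and $L$, and that a finite-dimensional subspace of $L$ is matched to itself exactly when it avoids $1$. Their proofs rest on Rado's transversal theorem and on linear versions of two addition theorems of Kemperman and Olson. We give a short self-contained proof of both results, in the same generality. One lemma replaces both addition theorems, and the only tool is the formula for the dimension of a sum of two subspaces.
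\end{abstract}

\section{Introduction}

In what follows, a \textit{field} is not assumed to be commutative unless we say so.

Given finite subsets $A,B$ of a multiplicative group $G$, a \textit{matching} from $A$ to $B$ is a bijection $\varphi:A\rightarrow B$ such that none of the products $a\varphi(a)$ lies in $A$. Fan and Losonczy \cite{FanLos} were led to such maps by a problem of Wakeford on canonical forms. A matching can only exist if $|A|=|B|$ and $1\notin B$. Losonczy \cite{Los} for abelian groups, then Eliahou and Lecouvey \cite{EL1} in general, proved that these conditions are sufficient when $A=B$, and that they are sufficient for all $A,B$ if and only if $G$ is torsion-free or of prime order.

Eliahou and Lecouvey \cite{EL3} went on to obtain linear analogues for subspaces of a field extension $K\subset L$. These are Theorems~\ref{thm:matching} and~\ref{thm:auto} below. Their argument has three ingredients. Rado's theorem \cite{Rado}, applied in a dual space, reduces the problem to dimension estimates. These estimates come from a linear version of a theorem of Olson \cite{Ols} for the first result, and from a linear version of a theorem of Kemperman \cite{Kem} for the second. The two addition theorems are proved separately in \cite{EL2}, by iterating Kemperman transforms. For the former, a further case analysis produces a subspace stable under a subfield. For the latter, certain direct sum decompositions must be carried through each transform.

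More recently, Aliabadi and Losonczy \cite{AL1,AL2} replaced the addition theorems by a linear Dyson transform, and thereby characterized all matched pairs of subspaces when $L$ is commutative. Their method still relies on Rado's theorem, and their transform needs commutativity.

\medskip

Our aim is a short proof, valid for skew fields, which quotes none of these results. The idea is to fix a finite-dimensional subspace $X$ of $L$ and to consider all pairs of subspaces $(U,V)$ with
\begin{equation*}
U\subset X,\qquad V\subset X,\qquad UV\subset X.
\end{equation*}
This class is stable under the Kemperman transforms by elements of $U\cap V$, with no side condition to check. As a consequence, \textit{for an extremal pair, the intersection $U\cap V$ is itself a field or zero}. Both theorems follow at once.

The transforms, and the order in which pairs are compared, go back to Kemperman \cite{Kem} and Olson \cite{Ols}, and were linearized in \cite{EL2}. Choosing an extremal pair instead of iterating is also the method of DeVos \cite{DeVos} for the Cauchy--Davenport theorem in arbitrary groups. The reduction to dimension estimates is that of \cite{EL3}. What we add is the above class of pairs and the resulting Lemma~\ref{lem:add}, which we have not found in this form in the literature.

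Section~\ref{defs} recalls the definitions and states the two theorems. In Section~\ref{dims}, we prove the required dimension criterion directly, by enlarging subspaces to hyperplanes. Section~\ref{additive} contains the addition lemma, and the theorems are deduced in Section~\ref{proofs}.

\section{Definitions and main results}
\label{defs}

We fix a field $L$ and a commutative subfield $K$ contained in the center of $L$. Subspaces and dimensions are taken over $K$. We write $\langle S\rangle$ for the span of a subset $S\subset L$, and $UV=\{uv\mid u\in U,\ v\in V\}$. Since $K$ is central, multiplication by a nonzero element, on either side, is a $K$-linear automorphism of $L$. The following notions are those of \cite{EL3}.

\begin{definition}
Let $A,B$ be subspaces of $L$ of the same finite dimension $n\geq1$. A basis $a_1,\ldots,a_n$ of $A$ is matched to a basis $b_1,\ldots,b_n$ of $B$ if
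\begin{equation*}
a_i^{-1}A\cap B\;\subset\;\langle b_j\mid j\neq i\rangle\qquad(1\leq i\leq n).
\end{equation*}
The subspace $A$ is matched to $B$ if each basis of $A$ is matched to some basis of $B$. Finally, $L$ has the linear matching property if $A$ is matched to $B$ for all such $A,B$ with $1\notin B$.
\end{definition}

\begin{remark}
\label{rem:obstruction}
If $Ab\subset A$ for some nonzero $b\in B$, then $A$ is not matched to $B$. Indeed, $b$ lies in every $a_i^{-1}A\cap B$, whereas the $n$ hyperplanes $\langle b_j\mid j\neq i\rangle$ have only $0$ in common.
\end{remark}

Here are the two results to be proved, namely Theorems~2.6 and~2.8 in the corrected version of \cite{EL3}.

\begin{theorem}
\label{thm:matching}
The field $L$ has the linear matching property if and only if there is no finite-dimensional subfield $M$ with $K\subsetneq M\subsetneq L$.
\end{theorem}

\begin{theorem}
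\label{thm:auto}
A nonzero finite-dimensional subspace $B$ of $L$ is matched to itself if and only if $1\notin B$.
\end{theorem}

\section{A dimension criterion for matchable bases}
\label{dims}

The next statement is the dual form of Rado's theorem for subspaces. We prove it with tight sets, a device familiar from proofs of Hall's marriage theorem such as \cite{HV}.

\begin{proposition}
\label{prop:dim}
Let $V_1,\ldots,V_n$ be subspaces of an $n$-dimensional $K$-vector space $B$. Set $V_J=\bigcap_{j\in J}V_j$, with $V_\emptyset=B$, and assume that
\begin{equation}
\label{eq:hall}
|J|+\dim V_J\;\leq\;n
\end{equation}
for all $J\subset\{1,\ldots,n\}$. Then $B$ has a basis $b_1,\ldots,b_n$ such that $V_i\subset\langle b_j\mid j\neq i\rangle$ for all $i$.
\end{proposition}

\begin{proof}
Call $J$ \textit{tight} if equality holds in (\ref{eq:hall}). The empty set is tight. If $I,J$ are tight, then so is $I\cup J$. Indeed, from $V_I\cap V_J=V_{I\cup J}$ and $V_I+V_J\subset V_{I\cap J}$ we get
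\begin{equation*}
2n\;\leq\;\big(|I\cup J|+\dim V_{I\cup J}\big)+\big(|I\cap J|+\dim V_{I\cap J}\big),
\end{equation*}
and neither bracket exceeds $n$.

Fix $i$, and let $T$ be the largest tight set not containing $i$. Inequality (\ref{eq:hall}) for $T\cup\{i\}$ shows that $V_T\not\subset V_i$, so some hyperplane $H$ of $B$ contains $V_i$ but not $V_T$. We claim that (\ref{eq:hall}) survives when $V_i$ is replaced by $H$, that is,
\begin{equation*}
|J|+1+\dim(V_J\cap H)\;\leq\;n\qquad\text{whenever }i\notin J.
\end{equation*}
This is clear if $J$ is not tight. If $J$ is tight, then $V_J\supset V_T$, so $V_J\not\subset H$ and the intersection with $H$ lowers the dimension.

Doing this for $i=1,\ldots,n$ in turn, we may assume that each $V_i$ is the kernel of a linear form $f_i$. By (\ref{eq:hall}) for $J=\{1,\ldots,n\}$, the map $(f_1,\ldots,f_n):B\rightarrow K^n$ is injective, hence bijective. The preimage of the standard basis of $K^n$ is the desired basis.
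\end{proof}

\section{A linear addition lemma}
\label{additive}

\begin{lemma}
\label{lem:add}
Let $X$ be a finite-dimensional subspace of $L$, and let $U,V$ be subspaces of $X$ with $UV\subset X$. Then there is a subspace $M\subset X$, which is either $\{0\}$ or a subfield containing $K$, such that
\begin{equation}
\label{eq:add}
\dim U+\dim V\;\leq\;\dim X+\dim M.
\end{equation}
\end{lemma}

\begin{proof}
Among all pairs $(U,V)$ satisfying the hypothesis for the given $X$, it suffices to treat one for which $\dim U+\dim V$ is maximal and, subject to this, $\dim U$ is maximal. Set $M=U\cap V$. Since $U+V\subset X$, inequality (\ref{eq:add}) holds.

Let $0\neq x\in M$. Then $Ux$ and $xV$ lie in $UV\subset X$. Hence the pairs
\begin{equation*}
(U+Ux,\;V\cap x^{-1}V)\qquad\text{and}\qquad(U\cap Ux^{-1},\;V+xV)
\end{equation*}
consist of subspaces of $X$. They satisfy the hypothesis, since their products have the respective forms $uv+u'(xv)$ and $uv+(ux)v'$, which are sums of two elements of $UV$. Their dimensions are
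\begin{equation*}
(\dim U+p,\;\dim V-q)\qquad\text{and}\qquad(\dim U-p,\;\dim V+q),
\end{equation*}
where $p=\dim(U+Ux)-\dim U$ and $q=\dim(V+xV)-\dim V$. The first maximality condition forces $p=q$, and the second one then forces $p=q=0$. Thus $Ux=U$ and $xV=V$ for all nonzero $x\in M$, whence $MM\subset U\cap V=M$.

Finally, if $0\neq x\in M$, then $xM=M$ by dimension. This gives first $1\in M$, and then $x^{-1}\in M$. So $M$ is $\{0\}$ or a subfield containing $K$.
\end{proof}

\section{Proofs of the main results}
\label{proofs}

Let $A,B$ be $n$-dimensional subspaces of $L$, and let $a_1,\ldots,a_n$ be any basis of $A$. Set $V_i=a_i^{-1}A\cap B$. For a nonempty subset $J\subset\{1,\ldots,n\}$, define $V_J$ as in Section~\ref{dims} and set $A_J=\langle a_j\mid j\in J\rangle$. Then
\begin{equation*}
\dim A_J=|J|\qquad\text{and}\qquad A_JV_J\subset A.
\end{equation*}
By Proposition~\ref{prop:dim}, in order to match this basis to a basis of $B$, we only need to check (\ref{eq:hall}) for every such $J$, the case $J=\emptyset$ being trivial.

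\subsection{Proof of Theorem~\ref{thm:auto}}

\begin{proof}
The condition $1\notin B$ is necessary by Remark~\ref{rem:obstruction}. Conversely, assume that $1\notin B$ and $A=B$. Apply Lemma~\ref{lem:add} with $X=B$, $U=A_J$ and $V=V_J$. As $B$ contains no subfield, we have $M=\{0\}$, and (\ref{eq:add}) is exactly (\ref{eq:hall}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matching}}

\begin{proof}
Assume first that no finite-dimensional subfield lies strictly between $K$ and $L$, and that $1\notin B$. Pick a nonzero $a\in A_J$, and set
\begin{equation*}
X=a^{-1}A,\qquad U=a^{-1}A_J,\qquad V=K\oplus V_J.
\end{equation*}
Then $UV\subset X$. Since $1\in U\cap V$, we also have $U,V\subset X$. Lemma~\ref{lem:add} provides $M\subset a^{-1}A$, either zero or a subfield containing $K$, with
\begin{equation*}
|J|+1+\dim V_J\;\leq\;n+\dim M.
\end{equation*}
Now $M\neq L$, because $\dim M\leq n=\dim B$ and $B\neq L$. Our assumption therefore gives $\dim M\leq1$, and (\ref{eq:hall}) follows. Hence $A$ is matched to $B$.

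For the converse, we use essentially the example of \cite{EL3}. Let $M$ be a finite-dimensional subfield with $K\subsetneq M\subsetneq L$. Write $M=K\oplus N$, pick $y\in L\setminus M$, and set $A=M$ and $B=N\oplus Ky$. Then $\dim A=\dim B$, and $1\notin B$ since $B\cap M=N$. As $N\neq\{0\}$ and $AN\subset A$, Remark~\ref{rem:obstruction} shows that $A$ is not matched to $B$.
\end{proof}

\subsection{A refinement}

The same argument gives a sufficient condition in an arbitrary extension. It contains \cite[Theorem~5.5]{EL3}, where $n$ is assumed smaller than the dimension of every subfield $M\supsetneq K$. See also \cite{AHJ} for an earlier criterion of this type.

\begin{theorem}
Let $A,B$ be $n$-dimensional subspaces of $L$, with $n\geq 1$ and $1\notin B$. Assume that $A$ contains no subspace of the form $aM$, where $a\neq0$ and $M\supsetneq K$ is a subfield of $L$. Then $A$ is matched to $B$.
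\end{theorem}

\begin{proof}
In the first half of the preceding proof, the assumption on $L$ served only to obtain $\dim M\leq1$. Since $aM\subset A$, this bound now follows from the assumption on $A$.
\end{proof}

\end{document}
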